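\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\wt}{\op{wt}}
\newcommand{\li}{\mathrm{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}

\title{A short proof of the Naito--Sagaki branching rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G05 (primary), 05E05, 05E10 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of the rule, conjectured by Naito and Sagaki and first proved by Schumann and Torres, which describes the restriction of simple $\mathfrak{sl}(2n,\mathbb{C})$-modules to $\mathfrak{sp}(2n,\mathbb{C})$ by dominant Littelmann paths. The earlier proofs reduce it to another symplectic branching rule. Ours derives it from Weyl's character formula by one Laplace expansion and one sign-reversing involution.
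\end{abstract}

\maketitle

\section*{Introduction}

A simple finite-dimensional module over a complex simple Lie algebra $\mathfrak{g}$ usually splits into several summands when it is restricted to a reductive subalgebra $\widetilde{\mathfrak{g}}$. A branching rule says which summands occur, and how often. This note is about the rule for $\mathfrak{sp}(2n,\mathbb{C})\subset\mathfrak{sl}(2n,\mathbb{C})$ that Naito and Sagaki proposed in \cite{NS}.

The rule is phrased in Littelmann's path model \cite{L1,L2}. Take a path $\pi^+$ that runs from the origin to an integral weight $\lambda$ inside the dominant chamber of $\mathfrak{g}$. The root operators generate from it a set of paths $\mathcal{P}(\pi^+)$, whose endpoints are the weights of the simple module $\li(\lambda)$. Suppose that the Cartan subalgebra of $\widetilde{\mathfrak{g}}$ lies in that of $\mathfrak{g}$. We can then restrict these paths, and we write $\op{domres}(\lambda)$ for the set of restricted paths that stay in the dominant chamber of $\widetilde{\mathfrak{g}}$. Following \cite{ST}, we call $\pi^+$ \emph{adapted} to $\widetilde{\mathfrak{g}}\subset\mathfrak{g}$ if
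\[
\op{res}^{\mathfrak{g}}_{\widetilde{\mathfrak{g}}}\li(\lambda)\;\cong\bigoplus_{\delta\in\op{domres}(\lambda)}\widetilde{\li}(\delta(1)),
\]
where $\widetilde{\li}(\mu)$ is the simple $\widetilde{\mathfrak{g}}$-module of highest weight $\mu$. For a Levi subalgebra this always holds, by Littelmann's work. For $\mathfrak{g}=\mathfrak{sl}(2n,\mathbb{C})$, the semistandard Young tableaux of shape $\lambda$ form a path model $\mathcal{P}(\pi^+_{SSYT})$, and we prove the following.

\begin{thm}[{\cite[Theorem 1]{ST}}]\label{main}
Embed $\mathfrak{sp}(2n,\mathbb{C})$ in $\mathfrak{sl}(2n,\mathbb{C})$ as the fixed points of the diagram automorphism of type $A_{2n-1}$. For every dominant integral weight $\lambda$, the path $\pi^+_{SSYT}$ is adapted to this embedding.
\end{thm}

In terms of tableaux, fill the shape $\lambda$ semistandardly with the letters $1<\dots<n<\overline{n}<\dots<\overline{1}$ and read the columns from right to left, each from top to bottom. Starting from the empty diagram, add a box to row $i$ at each letter $i$, and remove a box from row $i$ at each letter $\overline{i}$. The multiplicity of $\widetilde{\li}(\mu)$ is the number of tableaux for which every step gives a partition and the last step gives $\mu$.

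After special cases had been treated in \cite{NS,To}, Schumann and Torres \cite{ST} proved the theorem by a bijection with the tableaux of Sundaram's branching rule \cite{Su}. Their bijection uses the Burge correspondence and a symplectic Robinson--Schensted correspondence. Muniz \cite{Mu} found an elementary recursive bijection, which also relies on Sundaram's rule to identify the multiplicities. Naito, Suzuki and Watanabe \cite{NSW} deduced the theorem from Watanabe's branching rule for $\imath$quantum groups \cite{Wa}.

The proof below assumes no symplectic branching rule, and it uses neither the Littlewood--Richardson rule nor insertion nor crystals. We enlarge $\op{domres}(\lambda)$ to a set of \emph{flagged} tableaux, defined by listing the letters allowed in each row. An induction on $n$ shows that the Weyl symmetrizer of type $C_n$ sends their generating function to the restricted character (Proposition \ref{formula}). An involution then cancels the flagged tableaux that are not dominant (Proposition \ref{involution}).

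The involution is adapted from Stembridge's proof of the Littlewood--Richardson rule \cite{Ste}. That dominant tableaux are flagged was observed in \cite{ST} and \cite{Mu}; we reprove it. Expanding Weyl's formula one rank at a time is a classical route to branching rules, used for instance in \cite{RS}. The new step is Proposition \ref{formula}, which makes Stembridge's argument applicable. We conclude with two open problems.

\section{Words and paths}

The fixed-point subalgebra $\mathfrak{sp}(2n,\mathbb{C})$ has the Cartan subalgebra of matrices $\op{diag}(t_1,\dots,t_n,-t_n,\dots,-t_1)$. Accordingly we write $\overline{i}$ for the index $2n+1-i$, where $1\le i\le n$, and use the alphabet
\[
\C_n=\{1<\dots<n<\overline{n}<\dots<\overline{1}\}.
\]
For $a\in\C_n$ let $\varepsilon_a$ be the weight of $\mathfrak{sl}(2n,\mathbb{C})$ given by the diagonal entry with index $a$, and let $e_a$ be its restriction. Then $e_{\overline{i}}=-e_i$, and the basis $e_1,\dots,e_n$ identifies the weight lattice of $\mathfrak{sp}(2n,\mathbb{C})$ with $\mathbb{Z}^n$. The positive roots are $e_i\pm e_j$ for $i<j$, and $2e_i$. A weight $\mu$ is \emph{dominant} if $\mu_1\ge\dots\ge\mu_n\ge0$.

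Throughout, $\lambda$ is a partition with at most $2n$ parts, and $\li(\lambda)$ is the corresponding simple $\mathfrak{sl}(2n,\mathbb{C})$-module. A \emph{tableau} is a filling of a Young diagram by letters of $\C_n$, weakly increasing along rows and strictly increasing down columns. Rows are numbered from the top and columns from the left.

The \emph{word} $W(T)=w_1\cdots w_N$ of a tableau $T$ lists its columns from right to left, each from top to bottom. The path of $T$ is the concatenation of the straight segments $\varepsilon_{w_1},\dots,\varepsilon_{w_N}$. The paths of the tableaux of shape $\lambda$ make up the model $\mathcal{P}(\pi^+_{SSYT})$ of Theorem \ref{main}; see \cite[Section 1]{ST}. The restricted path has steps $e_{w_1},\dots,e_{w_N}$, so it still determines $T$ among the tableaux of shape $\lambda$. Its endpoint is the \emph{weight}
\[
\wt(T)=e_{w_1}+\dots+e_{w_N}.
\]
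We write $T_{\ge c}$ for the part of $T$ in columns $c,c+1,\dots$, and $T_{<c}$ for the rest.

\section{The set $\op{domres}(\lambda)$}

\begin{defn}
A tableau $T$ is \emph{dominant} if all the partial sums $e_{w_1}+\dots+e_{w_k}$ along its word are dominant.
\end{defn}

The dominant chamber is convex, so $\op{domres}(\lambda)$ is identified with the set of dominant tableaux of shape $\lambda$. Theorem \ref{main} is therefore a consequence of the following statement.

\begin{thm}\label{maintab}
For every partition $\lambda$ with at most $2n$ parts,
\[
\op{res}^{\mathfrak{sl}(2n,\mathbb{C})}_{\mathfrak{sp}(2n,\mathbb{C})}\li(\lambda)\;\cong\bigoplus_{T\in\op{domres}(\lambda)}\widetilde{\li}(\wt(T)).
\]
\end{thm}

\begin{defn}
A tableau is \emph{flagged} if, for every $r$, each entry in row $r$ is either the unbarred letter $r$ or a barred letter $\overline{j}$ with $j<r$.
\end{defn}

A column of a flagged tableau consists of $1,2,\dots,k$ for some $k$, followed by some of the letters $\overline{k},\dots,\overline{1}$. Indeed, its first barred letter, if there is one, lies in row $k+1$. In particular,
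\begin{equation}\label{zeroone}
\text{each column of a flagged tableau has its weight in }\{0,1\}^n.
\end{equation}

\begin{lem}\label{columns}
A tableau $T$ is dominant if and only if it is flagged and $\wt(T_{\ge c})$ is dominant for every $c$.
\end{lem}

\begin{proof}
Let $T$ be dominant. The weights $\wt(T_{\ge c})$ are among the partial sums, so they are dominant. Suppose that $T$ is not flagged, and consider the first letter of $W(T)$ that violates the condition, say in row $r$. Since columns increase strictly, this letter is $j$ with $j>r$, or $\overline{j}$ with $j\ge r$. No earlier letter of $W(T)$ equals $r$, for it would lie in row $r$ to the right of a larger entry. The preceding partial sum is dominant, so its coordinates $r,\dots,n$ all vanish. Adding $e_j$ with $j>r$, or $-e_j$ with $j\ge r$, then gives a weight that is not dominant, a contradiction.

For the converse, read column $c$, which leads from the dominant weight $\wt(T_{\ge c+1})$ to the dominant weight $\nu=\wt(T_{\ge c})$. Its unbarred letters $1,\dots,k$ preserve dominance and lead to a weight $\kappa$ with $\kappa_j\ge\nu_j$ for all $j$. After a barred letter $\overline{j}$ the partial sum is $(\kappa_1,\dots,\kappa_{j-1},\nu_j,\dots,\nu_n)$, which is again dominant.
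\end{proof}

\section{Characters}

We recall two classical facts. The first is the description of the Schur polynomial $s_\lambda$, which is the character of $\li(\lambda)$ when $m=2n$.

\begin{fact}[{\cite[Theorem 7.15.1]{Sta}}]\label{schur}
For a partition $\lambda$ with at most $m$ parts,
\[
s_\lambda(y_1,\dots,y_m):=\sum_{T}\ \prod_{a\text{ entry of }T}y_a
\;=\;\frac{\det\bigl(y_a^{\lambda_b+m-b}\bigr)_{1\le a,b\le m}}{\prod_{a<b}(y_a-y_b)},
\]
where $T$ runs over the semistandard tableaux of shape $\lambda$ on $\{1,\dots,m\}$.
\end{fact}

Put $\lambda^-=(\lambda_2,\dots,\lambda_m)$. Expanding the determinant along its first column gives
\begin{equation}\label{laplace}
s_\lambda(y_1,\dots,y_m)=\sum_{a=1}^{m}\frac{y_a^{\lambda_1}\,s_{\lambda^-}(y_b:b\ne a)}{\prod_{b\ne a}(1-y_b/y_a)}.
\end{equation}

Now let $x_1,\dots,x_n$ be variables, and set $x_{\overline{i}}=x_i^{-1}$ and $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$. The restriction of $\li(\lambda)$ has character $s_\lambda(x_a:a\in\C_n)$. The Weyl group $\W$ of $\mathfrak{sp}(2n,\mathbb{C})$ is the group of permutations of $\C_n$ that preserve the set of pairs $\{i,\overline{i}\}$, and it acts by $w(x_a)=x_{w(a)}$. For a Laurent polynomial $f$ define the \emph{Weyl symmetrizer}
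\[
D(f)=\sum_{w\in\W}w\left(\frac{f}{\prod_{\alpha>0}(1-x^{-\alpha})}\right),
\]
where $\alpha$ runs over the positive roots. Let $\rho=(n,\dots,2,1)$.

\begin{fact}[Weyl's character formula, {\cite[Section 24.1]{FH}}]\label{weyl}
For every $\mu\in\mathbb{Z}^n$,
\[
D(x^\mu)=\frac{\sum_{w\in\W}\op{sgn}(w)\,x^{w(\mu+\rho)}}{x^\rho\prod_{\alpha>0}(1-x^{-\alpha})}.
\]
If $\mu$ is dominant, this is the character of $\widetilde{\li}(\mu)$.
\end{fact}

In particular, if $\tau_i\in\W$ is the reflection exchanging coordinates $i$ and $i+1$, then
\begin{equation}\label{sign}
\mu'+\rho=\tau_i(\mu+\rho)\quad\text{implies}\quad D(x^{\mu'})=-D(x^\mu).
\end{equation}

\begin{prop}\label{formula}
Let $F_\lambda=\sum x^{\wt(T)}$, summed over the flagged tableaux $T$ of shape $\lambda$. Then
\[
D(F_\lambda)=s_\lambda(x_a:a\in\C_n).
\]
\end{prop}

\begin{proof}
We use induction on $n$; for $n=0$ both sides equal $1$. Let $\C'=\C_n\setminus\{1,\overline{1}\}$, which we identify with $\C_{n-1}$ by lowering all indices by one. Let $\W'$, $D'$ and $F'_\nu$ be the corresponding objects in the variables $x_2,\dots,x_n$, with $D'$ treating $x_1$ as a constant.

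In a flagged tableau of shape $\lambda$, the first row is filled with $1$'s, and the largest letter $\overline{1}$ is allowed in every other row. Delete the first row and all entries $\overline{1}$. What remains is an arbitrary flagged tableau on $\C'$ whose shape $\nu$ is such that $\lambda^-/\nu$ is a horizontal strip, that is, has at most one box in each column. Summing over these $\nu$, with at most $2n-2$ parts, we get
\[
F_\lambda=x_1^{\lambda_1}\sum_\nu x_{\overline{1}}^{\,|\lambda^-/\nu|}\,F'_\nu .
\]
By the induction hypothesis,
\[
D'(F_\lambda)=x_1^{\lambda_1}\sum_\nu x_{\overline{1}}^{\,|\lambda^-/\nu|}\,s_\nu(x_b:b\in\C')
=x_1^{\lambda_1}\,s_{\lambda^-}(x_b:b\ne1).
\]
The last equality sorts the tableaux of shape $\lambda^-$ on $\C_n\setminus\{1\}$ by the positions of their entries $\overline{1}$.

The positive roots that involve $e_1$ are exactly the $e_1-e_b$ with $b\in\C_n\setminus\{1\}$; the long root $2e_1$ corresponds to $b=\overline{1}$. They contribute the $\W'$-invariant factor $\prod_{b\ne1}(1-x_b/x_1)$ to the denominator in $D$. Moreover, $\W$ acts transitively on $\C_n$, and $\W'$ is the stabilizer of the letter $1$. For each $a\in\C_n$ choose $w_a\in\W$ with $w_a(1)=a$. Summing over the cosets $w_a\W'$ one at a time gives
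\[
D(F_\lambda)=\sum_{a\in\C_n}w_a\left(\frac{D'(F_\lambda)}{\prod_{b\ne1}(1-x_b/x_1)}\right)
=\sum_{a\in\C_n}\frac{x_a^{\lambda_1}\,s_{\lambda^-}(x_b:b\ne a)}{\prod_{b\ne a}(1-x_b/x_a)}.
\]
By \eqref{laplace}, this equals $s_\lambda(x_a:a\in\C_n)$.
\end{proof}

\section{The involution}

It remains to show that the flagged tableaux that are not dominant contribute zero to $D(F_\lambda)$. We use the Bender--Knuth involution.

\begin{fact}[{\cite{BK}, \cite[proof of Theorem 7.10.2]{Sta}}]\label{bk}
Let $a<b$ be consecutive letters. Call an entry $a$ or $b$ of a tableau \emph{free} if its column does not contain the other of the two letters. The free entries in each row form a block $a^pb^q$. Replacing each such block by $a^qb^p$ is an involution on the tableaux of a given shape, and it exchanges the number of $a$'s with the number of $b$'s.
\end{fact}

Let $T$ be flagged and not dominant. By Lemma \ref{columns} there is a largest $c$ such that $\nu=\wt(T_{\ge c})$ is not dominant. By \eqref{zeroone}, $\nu$ is the sum of a dominant weight and a vector in $\{0,1\}^n$. Its coordinates are therefore nonnegative, so $\nu_i<\nu_{i+1}$ for some $i<n$. Take the smallest such $i$.

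\begin{defn}
The filling $T^*$ is obtained from $T$ by applying the Bender--Knuth involution for the letters $\overline{i+1}<\overline{i}$ to $T_{<c}$, and leaving $T_{\ge c}$ unchanged.
\end{defn}

\begin{prop}\label{involution}
The map $T\mapsto T^*$ is an involution on the set of flagged tableaux of shape $\lambda$ that are not dominant. It satisfies
\[
\wt(T^*)+\rho=\tau_i(\wt(T)+\rho).
\]
\end{prop}

We illustrate both propositions before giving the proof.

\begin{ex}
Let $n=2$ and $\lambda=(5,4,4)$. There are five flagged tableaux $T_0,\dots,T_4$, where $T_k$ has $k$ entries $\overline{1}$ and weight $(5-k,k)$. The tableaux $T_0$ and $T_1$ are dominant. The others are
\[
T_2=\begin{matrix}1&1&1&1&1\\2&2&2&2&\\ \overline{2}&\overline{2}&\overline{1}&\overline{1}&\end{matrix}\qquad\quad
T_3=\begin{matrix}1&1&1&1&1\\2&2&2&2&\\ \overline{2}&\overline{1}&\overline{1}&\overline{1}&\end{matrix}\qquad\quad
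T_4=\begin{matrix}1&1&1&1&1\\2&2&2&2&\\ \overline{1}&\overline{1}&\overline{1}&\overline{1}&\end{matrix}
\]
For each of them $c=3$, $\nu=(1,2)$ and $i=1$. The involution exchanges $T_2$ with $T_4$ and fixes $T_3$. Their weights shifted by $\rho$ are $(5,3)$, $(3,5)$ and $(4,4)$ respectively, so their contributions to $D(F_\lambda)$ add up to zero. Hence $\li(\lambda)$ restricts to $\widetilde{\li}(5,0)\oplus\widetilde{\li}(4,1)$. The dimensions are $120=56+64$.
\end{ex}

\subsection{Proof of Proposition \ref{involution} and Theorem \ref{maintab}}

\begin{proof}[Proof of Proposition \ref{involution}]
The weight $\wt(T_{\ge c+1})$ is dominant, whereas $\nu_i<\nu_{i+1}$. By \eqref{zeroone} it follows that $\nu_{i+1}=\nu_i+1$, and that coordinate $i+1$ of the weight of column $c$ equals $1$. Thus
\begin{equation}\label{key}
\text{column $c$ contains $i+1$ and does not contain $\overline{i+1}$.}
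\end{equation}
This entry $i+1$ lies in row $i+1$. The entries to its left are no larger, hence unbarred, so every column of $T_{<c}$ begins with $1,2,\dots,i+1$.

By Fact \ref{bk}, $T^*$ can fail to be a tableau only between columns $c-1$ and $c$. For this to happen, an entry $\overline{i+1}$ would have to be raised to $\overline{i}$ while its right neighbour is $\overline{i+1}$, which \eqref{key} excludes. The entries that change lie below row $i+1$, where both $\overline{i+1}$ and $\overline{i}$ are allowed, so $T^*$ is flagged. Since $T^*_{\ge c}=T_{\ge c}$, the tableau $T^*$ is not dominant and gives the same $c$ and $i$ as $T$. Hence $T^{**}=T$.

The letters $i$ and $i+1$ each occur $c-1$ times in $T_{<c}$, and the numbers of $\overline{i}$'s and $\overline{i+1}$'s there are exchanged. Therefore $\wt(T^*_{<c})=\tau_i\wt(T_{<c})$. Also $\nu+\rho=\tau_i(\nu+\rho)$, because $\nu_{i+1}=\nu_i+1$. Adding these two equations gives the claim.
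\end{proof}

\begin{proof}[Proof of Theorem \ref{maintab}]
By Proposition \ref{involution} and \eqref{sign}, the sum of $D(x^{\wt(T)})$ over the flagged tableaux of shape $\lambda$ that are not dominant equals its own negative, so it is zero. All dominant tableaux are flagged, by Lemma \ref{columns}. Proposition \ref{formula} and Fact \ref{weyl} now give
\[
s_\lambda(x_a:a\in\C_n)=\sum_{T\in\op{domres}(\lambda)}D(x^{\wt(T)})=\sum_{T\in\op{domres}(\lambda)}\op{ch}\widetilde{\li}(\wt(T)).
\]
The left side is the character of the restriction of $\li(\lambda)$, and a finite-dimensional $\mathfrak{sp}(2n,\mathbb{C})$-module is determined by its character. This proves Theorem \ref{maintab}, and with it Theorem \ref{main}.
\end{proof}

\section{Open problems}

1. Proposition \ref{formula} is an identity of characters. Is there a natural basis of highest weight vectors for $\mathfrak{sp}(2n,\mathbb{C})$ in $\li(\lambda)$, indexed by $\op{domres}(\lambda)$, that can be built by the same induction on $n$?

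\medskip
\noindent
2. The induction works because the roots $\varepsilon_1-\varepsilon_b$ restrict bijectively to the positive roots involving $e_1$. This reflects the transitivity of $\op{Sp}(2n,\mathbb{C})$ on $\mathbb{P}^{2n-1}$. In the pairs $\op{SO}(2n+1)\subset\op{SO}(2n+2)$ and $G_2\subset\op{SO}(7)$, the subgroup is likewise transitive on a partial flag variety of the larger group. Does the method produce adapted paths for these pairs? This would bear on the last problem posed in \cite{ST}.

\end{document}
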